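\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\co}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\gB}{g_{\mathrm B}}
\newcommand{\gE}{g_{\mathrm E}}
\newcommand{\Kahler}{K\"ahler}

\begin{document}

\title[Hua Polynomials and the Critical Exponent]{Hua Polynomials,
Hilbert Polynomials,\\ and the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By comparing the roots of the Hua polynomial with those for the ball, I
prove the conjecture of Wang, Yin, Zhang, and Roos on the signs of the
coefficients in the Bergman kernel of a Cartan--Hartogs domain. The proof
applies to every bounded homogeneous domain and to every flag manifold.
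\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
A bounded pseudoconvex domain carries two canonical \Kahler\ metrics. The
Bergman metric is built from square integrable holomorphic functions,
while the complete \Kahler--Einstein metric comes from a nonlinear
equation. One of the few places where both can be computed is the
Cartan--Hartogs domain
\[
\bigl\{(z,w)\in\Omega\times\co^m \bigm| |w|^2<N(z,z)^\mu\bigr\}.
\]
Here $\Omega$ is an irreducible bounded symmetric domain of dimension $d$
and genus $\gamma$, $N$ is its generic norm, and $\mu>0$.

The Bergman kernel of this domain is determined by the Hua polynomial
$\chi$ of $\Omega$ (see \cite{ylr}). It is a sum of $d+1$ elementary terms,
whose coefficients are those in the expansion
\begin{equation}
\frac{\chi(\mu k)}{\chi(0)}=\sum_{j=0}^d c_j\binom{k+j}{j}.
\label{original}
\end{equation}
The \Kahler--Einstein metric, for its part, has an elementary potential at
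the \emph{critical exponent} $\mu_0=\gamma/(d+1)$.

In 2005, Wang, Yin, Zhang, and Roos \cite[Sec.~4]{wyzr} conjectured that
this exponent also governs the signs in Eq.~\eqref{original}. The $c_j$
should all be positive exactly when $\mu<\mu_0$. At $\mu=\mu_0$, the
coefficient $c_{d-1}$ should vanish and, unless $\Omega$ is a ball, all the
others should stay positive. They checked a number of cases by computer,
and proposed the conjecture as a step toward comparing the two metrics. It
has since been shown that the metrics are equivalent \cite{y-w}, and that
the Bergman metric is Einstein only for the ball \cite{lmz}, even if
$\Omega$ is merely homogeneous \cite{mos}. I know of no earlier proof of the
conjecture.

I will prove it for all bounded homogeneous domains, which need be neither
symmetric nor irreducible. The same proof applies to the Hilbert
polynomial of any flag manifold. It also gives a comparison at the critical
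exponent, with sharp upper and lower bounds for the ratio of the Bergman
kernel to the Einstein volume form, and a sharp lower bound for the ratio
of the metrics.

The compact case shows where $\mu_0$ comes from. By the Riemann--Roch
theorem, the second coefficient of a Hilbert polynomial is given by half
of the first Chern class. At the critical exponent, this makes the roots
of \eqref{original} have the same mean as the roots $-1,\dots,-d$ for
projective space, and so $c_{d-1}=0$. To control the other coefficients, I
will show that the roots also lie closer together than those for
projective space, and that moving roots together increases the lower
coefficients relative to the leading one.

\section{Bounded Homogeneous Domains}
\label{domains}
Let $\Omega\subset\co^d$ be a bounded homogeneous domain, $d\geq1$. All
reproducing kernels will be evaluated on the diagonal. Let $K$ be the
Bergman kernel of $\Omega$. For $s\geq0$, let $K_s$ be the reproducing
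kernel of the space of holomorphic functions that are square integrable
with the weight $K^{-s}$. The following formula is due to Ishi, Park, and
Yamamori \cite{ipy}, and rests on the gamma integrals of Gindikin
\cite{gin}.

\begin{theorem}\label{weighted}
Let $r$ be the rank of $\Omega$. There are nonnegative integers
$p_\nu,q_\nu,b_\nu$ \textup($1\leq\nu\leq r$\textup) with
$\sum_\nu(1+p_\nu+b_\nu)=d$, such that $K_s=F_\Omega(s)K^{1+s}$ for all
$s\geq0$, where
\begin{equation}
F_\Omega(s)=\prod_{\nu=1}^r\ \prod_{i=1}^{1+p_\nu+b_\nu}
\left(1+\frac{2+p_\nu+q_\nu+b_\nu}{i+q_\nu/2}\,s\right).
\label{Fdomain}
\end{equation}
\end{theorem}

These integers are sums of dimensions of root spaces in the normal
$j$-algebra of $\Omega$. The rank is $1$ exactly when $\Omega$ is
(biholomorphic to) a ball, and then $p_1=q_1=0$. For the polydisc,
$F_\Omega(s)=(1+2s)^d$.

Write $(t)_j:=t(t+1)\cdots(t+j-1)$. If $\Omega$ is irreducible and
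symmetric, with root multiplicities $a$ and $b$, then $p_\nu=(r-\nu)a$,
$q_\nu=(\nu-1)a$, and $b_\nu=b$. The genus and the Hua polynomial are
\[
\gamma=2+(r-1)a+b,\qquad
\chi(\mu)=\prod_{\nu=1}^r
\bigl(\mu+1+\tfrac12(\nu-1)a\bigr)_{1+b+(r-\nu)a}.
\]
Hence $\chi(\mu)/\chi(0)=F_\Omega(\mu/\gamma)$. Since $K$ is a constant
multiple of $N^{-\gamma}$, the natural parameter is $s=\mu/\gamma$, and its
critical value is $1/(d+1)$.

Return to a general $\Omega$. For $s>0$ and $m\geq1$, define the Hartogs
domain
\[
\D:=\bigl\{(z,w)\in\Omega\times\co^m\bigm| x<1\bigr\},
\qquad x:=|w|^2K(z)^s .
\]
It has dimension $n:=d+m$. It is bounded, because
$K\geq1/\operatorname{vol}\Omega$. Since $\Omega$ is pseudoconvex and
$\log K$ is strictly plurisubharmonic, $\D$ is pseudoconvex, and its
boundary is smooth and strictly pseudoconvex at the points with
$z\in\Omega$.

The Bergman kernel $K_\D$ is found by expanding in powers of $w$, as in
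\cite{lig,ylr,ipy}. The monomials $w^\alpha$ are orthogonal on the ball of
radius $R$ in $\co^m$, with squared norms
$\pi^m\alpha!\,R^{2m+2|\alpha|}/(m+|\alpha|)!$. Taking $R^2=K^{-s}$ and using
Thm.~\ref{weighted} gives
\begin{equation}
K_\D=\frac{K^{1+sm}}{\pi^m}\sum_{l=0}^\infty
\frac{(m+l)!}{l!}\,F_\Omega\bigl(s(m+l)\bigr)\,x^l .
\label{series}
\end{equation}
The sum here is the $m$th derivative of $\sum_kF_\Omega(sk)x^k$. So, if
$F_\Omega(sk)=\sum_jc_j\binom{k+j}{j}$, then
\begin{equation}
K_\D=\frac{K^{1+sm}}{\pi^m}\sum_{j=0}^d c_j\,\frac{(j+m)!}{j!}\,y^{j+m+1},
\qquad y:=\frac1{1-x}.
\label{closed}
\end{equation}
The Bergman metric is the complex Hessian $\gB:=\ddb\log K_\D$.

More generally, consider a potential $A\log K+u(x)$, with $A$ constant.
Given $z_0\in\Omega$, choose an affine holomorphic function $f$ such that
$\psi:=s\log K-2\operatorname{Re}f$ and $d\psi$ vanish at $z_0$. In the
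coordinates $z$ and $w':=e^fw$, we have $x=|w'|^2e^\psi$. Over $z_0$, the
complex Hessian of the potential is therefore block diagonal, with blocks
\begin{equation}
(A+sxu')\,\ddb\log K,\qquad u',\qquad (xu')' .
\label{blocks}
\end{equation}
These act, respectively, on the $z$ directions, on the $m-1$ fiber
directions orthogonal to $w'$, and on the direction of $w'$. (At $w=0$ the
last two agree.)

Apply this to
\[
\varphi:=-\log\bigl(K^{-s}-|w|^2\bigr)=s\log K+\log y .
\]
Since $xy=y-1$, the blocks are
\begin{equation}
sy\,\ddb\log K,\qquad y,\qquad y^2 .
\label{Eblocks}
\end{equation}
By homogeneity, $\det\ddb\log K$ is a constant multiple of $K$. The change
of coordinates contributes a factor $|e^f|^{2m}=K^{sm}$, so in the original
coordinates
\begin{equation}
\det\ddb\varphi=C\,K^{1+sm}\,y^{n+1}
\label{volume}
\end{equation}
for a constant $C>0$. If $s=1/(d+1)$, then $1+sm=s(n+1)$, and the right
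side is $Ce^{(n+1)\varphi}$. In that case
\[
\gE:=(n+1)\,\ddb\varphi
\]
is Einstein, with Ricci tensor $-\gE$. It is complete: by
\eqref{Eblocks}, it dominates the pullback of the complete metric
$\ddb\log K$, and $\log y$ has bounded gradient. This is the metric found
in \cite{wyzr} for symmetric $\Omega$; see \cite{h-w} for the homogeneous
case.

\section{Flag Manifolds}
\label{flags}
Only one feature of Eq.~\eqref{Fdomain} will matter. By a \emph{string} I
mean an arithmetic progression
\[
\Sigma(e,h):=\left\{\frac12+\frac{2i-e-1}{2h}\ \middle|\ i=1,\dots,e\right\},
\qquad e\geq1,\quad h\geq e+1 .
\]
Its members lie in $(0,1)$ and have mean $\frac12$. Call
\begin{equation}
F(s)=\prod_{i=1}^d\left(1+\frac s{\xi_i}\right),
\qquad \xi_1\leq\dots\leq\xi_d,
\label{strung}
\end{equation}
a \emph{string polynomial} if the $\xi_i$, counted with multiplicity, can be
partitioned into strings. Call it \emph{extreme} if they form the single
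string $\Sigma(d,d+1)$; that is, if $\xi_i=i/(d+1)$, so that
\begin{equation}
F\Bigl(\frac k{d+1}\Bigr)=\binom{k+d}{d}.
\label{extreme}
\end{equation}
The least member of $\Sigma(e,h)$ is at least $1/(e+1)$, with equality if
$h=e+1$. It follows that an extreme polynomial has no partition into two
or more strings.

Equation \eqref{Fdomain} says that $F_\Omega$ is a string polynomial, with
$e_\nu=1+p_\nu+b_\nu$ and $h_\nu=e_\nu+1+q_\nu$. It is extreme exactly when
$\Omega$ is a ball.

Now let $\M=G/P$ be a flag manifold of dimension $d\geq1$, with $G$ complex
semisimple and $P$ parabolic. Let $\Phi$ be the set of positive roots that
do not belong to the Levi factor of $P$. The anticanonical bundle
$\omega_\M^{-1}$ corresponds to the weight $\kappa:=\sum_{\alpha\in\Phi}\alpha$.
By the Borel--Weil theorem and Weyl's dimension formula, for every integer
$k\geq0$,
\begin{equation}
\dim H^0(\M,\omega_\M^{-k})=F_\M(k),\qquad
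F_\M(s):=\prod_{\alpha\in\Phi}\left(1+
\frac{\langle\kappa,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}\,s\right),
\label{Fflag}
\end{equation}
where $\rho$ is half the sum of the positive roots. Manivel \cite{man} used
the symmetry and unimodality of the factors in this product to locate the
roots of Hilbert polynomials. I need these properties in the following
form.

\begin{theorem}\label{flagstrings}
$F_\M$ is a string polynomial. It is extreme exactly when $\M\cong\PP^d$.
\end{theorem}
\begin{proof}
Write $\rho=\frac12\kappa+\rho_0$, where $\rho_0$ is half the sum of the
positive roots of the Levi factor. The numbers $\xi_i$ are then
\[
\frac{\langle\rho,\alpha^\vee\rangle}{\langle\kappa,\alpha^\vee\rangle}
=\frac12+
\frac{\langle\rho_0,\alpha^\vee\rangle}{\langle\kappa,\alpha^\vee\rangle},
\qquad\alpha\in\Phi .
\]
In the Lie algebra with the dual root system, these $\alpha^\vee$ are the
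roots of the nilradical $\mathfrak n$ of a parabolic subalgebra, with Levi
factor $\mathfrak l$. The weights of $G$ lie in the Cartan subalgebra of
$\mathfrak l$. There, $\kappa$ is central in $\mathfrak l$, and $2\rho_0$ is
the semisimple element of a principal $\mathfrak{sl}_2$ in $\mathfrak l$
(see \cite{kos}; if $\mathfrak l$ is abelian, let $\mathfrak{sl}_2$ act
trivially).

Decompose each eigenspace of $\kappa$ in $\mathfrak n$ into irreducible
$\mathfrak{sl}_2$-modules. On a summand of dimension $e$, $\kappa$ is a
scalar $h>0$ and $2\rho_0$ has eigenvalues $2i-e-1$, for $i=1,\dots,e$. The
least eigenvalue of $\rho$ on this summand is $\frac12(h-e+1)$. This is the
height of a positive coroot, so $h\geq e+1$. The summand thus contributes
the string $\Sigma(e,h)$.

Suppose that $F_\M$ is extreme. If $d=1$, then $\M\cong\PP^1$. If $d\geq2$,
there is only one summand, and the spacing of the $\xi_i$ gives $h=d+1$.
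Every simple coroot then pairs with $\kappa$ to $0$ or $d+1$, so $\M$ has
index at least $d+1$, and $\M\cong\PP^d$ by \cite{k-o}. The converse is
Eq.~\eqref{extreme}.
\end{proof}

\section{Comparison}
\label{comparison}
We can now treat both kinds of polynomial together. The first step is to
compare the roots of a string polynomial with those of the extreme one.

\begin{lemma}\label{roots}
For any string polynomial \eqref{strung} and $1\leq l\leq d$,
\[
\xi_1+\dots+\xi_l\geq\frac{l(l+1)}{2(d+1)} .
\]
Equality holds for $l=d$. If $F$ is not extreme, the inequality is strict
for every $l<d$.
\end{lemma}
\begin{proof}
Let the strings be $\Sigma(e_\nu,h_\nu)$, so that $\sum_\nu e_\nu=d$, and put
$\theta:=\max_\nu e_\nu/h_\nu$. Since $h_\nu\geq e_\nu+1$ and $e_\nu\leq d$, we
have $\theta\leq d/(d+1)$, and equality forces $F$ to be extreme.

Suppose that $l_\nu$ of the numbers $\xi_1,\dots,\xi_l$ come from the $\nu$th
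string. Their sum is at least the sum of the first $l_\nu$ members of that
string, which is
\[
\frac{l_\nu}2-\frac{l_\nu(e_\nu-l_\nu)}{2h_\nu}
\geq\frac{l_\nu}2-\frac\theta2\left(l_\nu-\frac{l_\nu^2}{e_\nu}\right).
\]
By the Cauchy--Schwarz inequality, $\sum_\nu l_\nu^2/e_\nu\geq l^2/d$.
Summing over $\nu$ gives
\[
\xi_1+\dots+\xi_l\geq\frac l2-\theta\,\frac{l(d-l)}{2d}
\geq\frac l2-\frac{l(d-l)}{2(d+1)}=\frac{l(l+1)}{2(d+1)} .
\]
The second inequality is strict if $l<d$ and $F$ is not extreme. For
$l=d$, the sum is $d/2$, because every string has mean $\frac12$.
\end{proof}

The second step is to pass from roots to coefficients. Given real numbers
$a_1\leq\dots\leq a_d$, define $\beta_j$ and $\Delta_l$ by
\begin{equation}
\prod_{i=1}^d(k+a_i)=\sum_{j=0}^d\beta_j\,(k+1)_j,
\qquad \Delta_l:=\sum_{i=1}^l(a_i-i).
\label{beta}
\end{equation}
The two highest powers of $k$ give
\begin{equation}
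\beta_d=1,\qquad\beta_{d-1}=\Delta_d .
\label{top}
\end{equation}
Call the sequence $(a_i)$ \emph{admissible} if every $\Delta_l\geq0$. This
says that, for each $l$, any $l$ of its terms have sum at least $l(l+1)/2$.
Consequently, every subsequence of an admissible sequence is admissible.
This makes it possible to combine induction with Schur's classical method
of proving majorization inequalities by differentiation (see
\cite[Ch.~3]{moa}).

\begin{lemma}\label{coefficients}
Let $a_1\leq\dots\leq a_d$ be admissible.
\begin{enumerate}
\item[(a)] Every $\beta_j\geq0$.
\item[(b)] If $\Delta_l>0$ for $1\leq l\leq d$, then every $\beta_j>0$.
\item[(c)] If $\Delta_l>0$ for $1\leq l\leq d-1$, then $\beta_j>0$ for every
$j\leq d-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof, ``coefficients'' are always taken in the basis $(k+1)_j$. We
proceed by induction on $d$. For $d=0$, the product is $1$ and there is
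nothing to prove.

Let $d\geq1$. For $0\leq t\leq1$, put $a_i(t):=(1-t)i+ta_i$. This sequence
is nondecreasing, and its partial sums exceed those of $1,\dots,d$ by
$t\Delta_l$, so it is admissible. Let $P:=\prod_i\bigl(k+a_i(t)\bigr)$. Write
$P_i$ for this product with the $i$th factor omitted, and $P_{l,l+1}$ for
the product with the $l$th and $(l+1)$st factors omitted. With
$\Delta_0=0$, we have
\[
\frac{\partial P}{\partial t}=\sum_{i=1}^d(\Delta_i-\Delta_{i-1})P_i,
\qquad
P_l-P_{l+1}=\bigl(a_{l+1}(t)-a_l(t)\bigr)P_{l,l+1}.
\]
At $t=0$, $P=(k+1)_d$. Summing by parts and integrating, we get
\begin{equation}
\begin{split}
\prod_{i=1}^d(k+a_i)=(k+1)_d&+\Delta_d\int_0^1P_d\,dt\\
&+\sum_{l=1}^{d-1}\Delta_l\int_0^1
\bigl(a_{l+1}(t)-a_l(t)\bigr)P_{l,l+1}\,dt .
\end{split}
\label{identity}
\end{equation}

The polynomials $P_d$ and $P_{l,l+1}$ come from shorter admissible
sequences, so by induction their coefficients are nonnegative. All of the
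factors multiplying them in Eq.~\eqref{identity} are nonnegative as well.
This proves (a), and shows that for (b) and (c) it is enough to find one
term that contributes positively.

Under the hypothesis of (b), the sequence $a_1(t),\dots,a_{d-1}(t)$ satisfies
the same hypothesis for every $t>0$. By induction, the coefficients of
$P_d$ in degrees $0,\dots,d-1$ are positive. Since $\Delta_d>0$ and
$\beta_d=1$, this proves (b).

For (c), we may assume that $d\geq2$. For $t>0$, the sequence
$a_1(t),\dots,a_{d-2}(t)$ satisfies the hypothesis of (b), so the
coefficients of $P_{d-1,d}$ in degrees $0,\dots,d-2$ are positive. Since
$\Delta_{d-1}>0$ and $a_d(t)-a_{d-1}(t)\geq1-t$, the term $l=d-1$ of
Eq.~\eqref{identity} is positive in each of these degrees.
\end{proof}

Together, these lemmas determine the signs.

\begin{theorem}\label{main}
Let $F$ be the polynomial $F_\Omega$ of a bounded homogeneous domain, or the
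polynomial $F_\M$ of a flag manifold, of dimension $d\geq1$. For $s>0$,
write
\[
F(sk)=\sum_{j=0}^d c_j\binom{k+j}{j}.
\]
\begin{enumerate}
\item[(i)] If $s<1/(d+1)$, then every $c_j>0$.
\item[(ii)] If $s=1/(d+1)$, then $c_{d-1}=0$ and every other $c_j>0$, except
for the ball and for $\PP^d$. In those two cases, $c_d=1$ and all the other
$c_j$ vanish.
\item[(iii)] If $s>1/(d+1)$, then $c_{d-1}<0$.
\end{enumerate}
In particular, the conjecture of Wang, Yin, Zhang, and Roos is true.
\end{theorem}
\begin{proof}
By Thms.~\ref{weighted} and \ref{flagstrings}, $F$ is a string polynomial.
Put $a_i:=\xi_i/s>0$, so that $F(sk)=\prod_i(k+a_i)/\prod_ia_i$. In the
notation of Eq.~\eqref{beta},
\begin{equation}
c_j=\frac{j!\,\beta_j}{a_1\cdots a_d},
\label{cbeta}
\end{equation}
and so $c_j$ has the same sign as $\beta_j$. By Lemma~\ref{roots},
\begin{equation}
\Delta_l\geq\frac{l(l+1)}2\left(\frac1{s(d+1)}-1\right),
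\label{excess}
\end{equation}
with equality for $l=d$.

If $s>1/(d+1)$, then $\Delta_d<0$, and (iii) follows from Eq.~\eqref{top}.
If $s<1/(d+1)$, then every $\Delta_l>0$, and (i) follows from
Lemma~\ref{coefficients}(b).

Let $s=1/(d+1)$. Then $\beta_{d-1}=\Delta_d=0$ and $\beta_d=1$. For the ball
and for $\PP^d$, the assertion is Eq.~\eqref{extreme}. In every other case
$F$ is not extreme, so \eqref{excess} is strict for $l<d$, and
Lemma~\ref{coefficients}(c) gives (ii).

The conjecture is the case in which $\Omega$ is irreducible and symmetric
and $s=\mu/\gamma$.
\end{proof}

Setting $k=0$ shows that $\sum_jc_j=1$. At the critical exponent, $F(sk)$ is
thus a convex combination of the Hilbert polynomials of
$\PP^0,\dots,\PP^d$. For example, the three dimensional Lie ball and the
three dimensional quadric both have $\xi_i=\frac13,\frac12,\frac23$, and
\[
F\Bigl(\frac k4\Bigr)
=\frac{54}{64}\binom{k+3}3+\frac5{64}\binom{k+1}1+\frac5{64}.
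\]

Since $\binom{k+j}{j}$ is strictly increasing in $j$ when $k>0$, we
immediately get the following bound. The case $k=1$, and the corresponding
bound on the anticanonical degree, are due to Snow \cite{sno}.

\begin{corollary}
For a flag manifold $\M$ of dimension $d$ and any integer $k\geq1$,
\[
\dim H^0(\M,\omega_\M^{-k})\leq\binom{(d+1)k+d}{d},
\]
with equality only if $\M\cong\PP^d$.
\end{corollary}

Finally, we come back to the two metrics on $\D$. Let
\[
Q:=\frac{\pi^n}{n!}\,\frac{K_\D}{\det\ddb\varphi}.
\]
At the critical exponent, this is the ratio of the Bergman kernel to the
Einstein volume form, normalized to equal $1$ on the ball.

\begin{corollary}\label{metrics}
Let $\Omega$ be any bounded homogeneous domain of dimension $d$, and let
$m\geq1$, $n=d+m$, and $s=1/(d+1)$. Then on $\D$,
\begin{equation}
1\leq Q\leq\frac{m!}{n!}\left(m+\frac{d+1}2\right)^{d}
\label{Qbound}
\end{equation}
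and
\begin{equation}
\frac{m+1}{n+1}\left(1+\frac2{2m+d+1}\right)^{d}\gE
\;\leq\;\gB\;\leq\;
\left(1+\frac{(d-1)^2}{4(n+1)}\right)\gE .
\label{gbound}
\end{equation}
The infimum of $Q$ is always $1$, and it is attained only if $\Omega$ is a
ball. The upper bound in \eqref{Qbound} and the lower bound in
\eqref{gbound} are attained when $\Omega$ is a polydisc.
\end{corollary}
\begin{proof}
Keep the notation of the last proof. The $a_i=(d+1)\xi_i$ have mean
$(d+1)/2$, and for the polydisc they are all equal. By Thm.~\ref{main}, every
$\beta_j\geq0$.

By Eqs.~\eqref{closed}, \eqref{volume}, and \eqref{cbeta}, $Q$ is a constant
multiple of
\begin{equation}
\sum_{j=0}^d\beta_j\,\frac{(j+m)!}{n!}\,(1-x)^{d-j}.
\label{Qsum}
\end{equation}
The constant can be read off from the boundary asymptotics. A theorem of
H\"ormander \cite[Thm.~3.5.1]{hor} says that, at a smooth, strictly
pseudoconvex boundary point of a bounded pseudoconvex domain in $\co^n$, the
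ratio of the Bergman kernel to $\det(-\ddb\log\delta)$ tends to $n!/\pi^n$.
Here $\delta$ is a local defining function that is positive inside. Taking
$\delta=K^{-s}-|w|^2$ shows that $Q\to1$ as $x\to1$ with $z$ fixed. The sum
\eqref{Qsum} has the same limit, so it is equal to $Q$.

It follows that $Q\geq1$, and that $Q>1$ everywhere unless $\Omega$ is a
ball. It also follows that $Q$ is largest at $x=0$, where
\[
Q=\frac{m!}{n!}\sum_{j=0}^d\beta_j\,(m+1)_j
=\frac{m!}{n!}\prod_{i=1}^d(m+a_i).
\]
The inequality of arithmetic and geometric means completes
\eqref{Qbound}, with equality for the polydisc.

Up to an additive constant, $\log K_\D=s(n+1)\log K+u(x)$, where
\[
u=\log\sum_{j=0}^d\beta_j\,(j+m)!\,y^{j+m+1}.
\]
The terms of this sum are nonnegative. After normalization, they therefore
define a probability distribution on the exponents $j+m+1$, which lie in
$[m+1,n+1]$. Let $E$ and $V$ be its mean and variance, as functions of $x$.
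Since $y'=y^2$, we have $u'=yE$ and $E'=yV$, and hence
$(xu')'=y^2(E+xV)$. Dividing \eqref{blocks} by \eqref{Eblocks} shows that the
eigenvalues of $\gB$ relative to $\ddb\varphi=\gE/(n+1)$ are among
\begin{equation}
(1-x)(n+1)+xE,\qquad E,\qquad E+xV .
\label{eigenvalues}
\end{equation}

All of these are at least $E$, and $E$ is nondecreasing in $x$. By
Eq.~\eqref{series} and the convexity of $\log(1+1/t)$,
\[
E(0)=u'(0)=(m+1)\prod_{i=1}^d\left(1+\frac1{m+a_i}\right)
\geq(m+1)\left(1+\frac2{2m+d+1}\right)^{d}.
\]
This is the lower bound in \eqref{gbound}. For the polydisc it is attained
at $w=0$, in the fiber directions.

The first two numbers in \eqref{eigenvalues} are at most $n+1$. The function
$t\mapsto(n+1-t)(t-m-1)$ is nonnegative on $[m+1,n+1]$, and taking its mean
gives $V\leq(n+1-E)(E-m-1)$. Therefore
\[
E+xV\leq n+1+(n+1-E)(E-m-2)\leq n+1+\tfrac14(d-1)^2 ,
\]
which is the upper bound in \eqref{gbound}.
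\end{proof}

I do not claim that this last bound is sharp.

\begin{thebibliography}{99}

\bibitem{gin}
\textsc{Gindikin, S.\ G.}: \emph{Analysis in Homogeneous Domains}.
Russian Math.\ Surveys \textbf{19} (1964), no.~4, pp.~1--89.

\bibitem{h-w}
\textsc{Hao, Y., Wang, A.}: \emph{K\"ahler Geometry of Bounded Pseudoconvex
Hartogs Domains}. E-print, arXiv:1411.4447.

\bibitem{hor}
\textsc{H\"ormander, L.}: \emph{$L^2$ Estimates and Existence Theorems for
the $\bar\partial$ Operator}. Acta Math.\ \textbf{113} (1965), pp.~89--152.

\bibitem{ipy}
\textsc{Ishi, H., Park, J.-D., Yamamori, A.}: \emph{Bergman Kernel Function
for Hartogs Domains over Bounded Homogeneous Domains}. J.\ Geom.\ Anal.\
\textbf{27} (2017), pp.~1703--1736.

\bibitem{k-o}
\textsc{Kobayashi, S., Ochiai, T.}: \emph{Characterizations of Complex
Projective Spaces and Hyperquadrics}. J.\ Math.\ Kyoto Univ.\ \textbf{13}
(1973), pp.~31--47.

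\bibitem{kos}
\textsc{Kostant, B.}: \emph{The Principal Three-Dimensional Subgroup and
the Betti Numbers of a Complex Simple Lie Group}. Amer.\ J.\ Math.\
\textbf{81} (1959), pp.~973--1032.

\bibitem{lig}
\textsc{Ligocka, E.}: \emph{On the Forelli--Rudin Construction and Weighted
Bergman Projections}. Studia Math.\ \textbf{94} (1989), pp.~257--272.

\bibitem{lmz}
\textsc{Loi, A., Mossa, R., Zuddas, F.}: \emph{On the Bergman Metric of
Cartan--Hartogs Domains}. E-print, arXiv:2510.06405.

\bibitem{man}
\textsc{Manivel, L.}: \emph{The Canonical Strip Phenomenon for Complete
Intersections in Homogeneous Spaces}. E-print, arXiv:0904.2470.

\bibitem{moa}
\textsc{Marshall, A.\ W., Olkin, I., Arnold, B.\ C.}: \textbf{Inequalities:
Theory of Majorization and Its Applications.} 2nd ed. New York: Springer,
2011.

\bibitem{mos}
\textsc{Mossa, R.}: \emph{Bergman--Einstein Rigidity for Hartogs Domains
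over Bounded Homogeneous Domains}. E-print, arXiv:2604.15880.

\bibitem{sno}
\textsc{Snow, D.}: \emph{Bounds for the Anticanonical Bundle of a
Homogeneous Projective Rational Manifold}. Doc.\ Math.\ \textbf{9} (2004),
pp.~251--263.

\bibitem{wyzr}
\textsc{Wang, A., Yin, W., Zhang, L., Roos, G.}: \emph{The
K\"ahler--Einstein Metric for Some Hartogs Domains over Bounded Symmetric
Domains}. E-print, math/0501223; Sci.\ China Ser.~A \textbf{49} (2006),
pp.~1175--1210.

\bibitem{ylr}
\textsc{Yin, W., Lu, K., Roos, G.}: \emph{New Classes of Domains with
Explicit Bergman Kernel}. Sci.\ China Ser.~A \textbf{47} (2004),
pp.~352--371.

\bibitem{y-w}
\textsc{Yin, W., Wang, A.}: \emph{The Equivalence on Classical Metrics}.
Sci.\ China Ser.~A \textbf{50} (2007), pp.~183--200.

\end{thebibliography}
\end{document}
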